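\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\e}{\epsilon}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}\ }

\title[Riemannian models of approximate equivalence relations]{A short proof of the Riemannian model theorem for approximate equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hrushovski showed that a limit of approximately homogeneous, amenable approximate equivalence relations is modelled by Riemannian homogeneous spaces placed at the vertices of a locally finite graph. We give a short proof of the whole theorem, including canonicity, definability and the almost everywhere version.

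Stability theory and the categoricity theorem for probability logic are not needed. A single family of integrals shows both that the limit space is homogeneous and that its invariant relations are definable. As in the original proof, the Lie groups come from the Gleason--Yamabe theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a symmetric, reflexive relation on a set $\Om$, viewed as a graph. It is a {\em $k$-approximate equivalence relation} if each ball of radius two is covered by $k$ balls of radius one. An approximate subgroup $A$ gives an example, namely $x^{-1}y\in A$. So does the relation ``distance at most $1$'' on a Riemannian homogeneous space.

Hrushovski \cite[Theorem 5.5]{aer} proved a converse, extending his Lie model theorem \cite{nqf}. Suppose that a sequence of such graphs carries measures, and that in the limit all vertices have the same local statistics. Then, up to commensurability, the limit relation is pulled back from a metric space whose components are Riemannian homogeneous spaces. The precise statement is Theorem \ref{main} below.

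The proof in \cite{aer} uses stability theory to obtain a locally compact completion, and a categoricity theorem to obtain its automorphisms. A smoothed copy of $R$ is added to the completion to make the automorphism group locally compact. A Lie subquotient is then selected using a chain condition and commensurability results from \cite{nqf}. We replace all this by three short steps. No result of \cite{aer} or \cite{nqf} is used.

\smallskip
{\bf A proper metric space.} In \S\ref{metric} we map the vertices into a sphere in Hilbert space. Balls have compact image, by weak compactness and dominated convergence. Nearby vertices go to vectors at an acute angle, and distant vertices to orthogonal vectors. So the image $Y$, as a bare metric space, remembers the graph at large scales, and no further relation has to be carried along.

\smallskip
{\bf Homogeneity and definability.} The main step is Proposition \ref{orbits}: explicit integrals define the orbit of a compact subset of $Y^l$ under the isometric self-embeddings of $Y$. For $l=1$ the integrals are constant by hypothesis, so $Y$ is homogeneous. For $l=2$ they give the definability clause of the theorem.

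\smallskip
{\bf Riemannian models.} In \S\ref{models} we collapse the orbit of each point under the group generated by all subgroups that are small near that point. This involves no choices, and the Gleason--Yamabe theorem shows directly that the quotient is a manifold.

\smallskip
{\bf Related work}

Our metric is an $L^2$ variant of the similarity metric of Lov\'asz and Szegedy \cite{ls}, which also appears in \cite[Theorem 4.3]{aer}. For graphons, its connection with weak convergence is \cite[Theorem 13.27]{lovasz}, and the introduction of \cite{aer} already predicts that graphon methods can replace stability at this stage. Orbits of the automorphism group of a graphon are characterized in \cite{ls2}. Recovering isometries from the statistics of distance matrices is the idea of Gromov \cite{gromov} and Vershik \cite{vershik}, which also underlies the categoricity theorem of \cite{aer}. For definability of invariant predicates in full continuous logic, see Ben Yaacov and Tsankov \cite{bt}.

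The chain metric of \S\ref{chains} is a known device; see \cite[\S2.2]{cklno}. Approximation of {\em connected} homogeneous metric spaces by manifolds is treated in \cite{ber} and \cite{cklno}. The group generated by the small subgroups is familiar from the solution of Hilbert's fifth problem \cite{yamabe}, \cite{tao}.

\section{Preliminaries}\label{prelim}

We recall the setting of \cite[\S3.32, Definitions 3.36 and 4.1]{aer}, and the two facts about groups that will be quoted.

\subsection{Graphs with a measure}
Write $d_R$ for the graph metric, $R^m$ for the relation $d_R\le m$, and $R^m(a)$ for the corresponding ball. An {\em amenable} $k$-approximate equivalence relation comes with a finitely additive measure $\mu$ and a constant $\varpi$ such that
\begin{equation}\label{measure}
1/\varpi\le \mu(R(a))\le\varpi \qquad\text{for all } a.
\end{equation}
The definition in \cite{aer} also includes a bound on $\mu(R^3(a))$ and a weak Fubini axiom; we do not need to assume these. By induction, $R^m(a)$ is covered by $k^{m-1}$ balls of radius one, so its measure is at most $k^{m-1}\varpi$. In a sequence of such graphs, $k$ and $\varpi$ are fixed.

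\subsection{Local probability logic}
Formulas are bounded real-valued functions of tuples of vertices. The ones we need are generated by three rules.
\begin{itemize}
\item The characteristic function $R^m(x,y)$ is a formula.
\item If $\phi_1,\dots,\phi_s$ are formulas in variables among $x_1,\dots,x_n$, and $u$ is continuous, then $u(\phi_1,\dots,\phi_s)\prod_{i=2}^nR^{m_i}(x_1,x_i)$ is a formula. We omit the product when it is redundant.
\item If $\phi(z,y)$ is a formula, with $y$ a nonempty tuple, then so is its integral $E_z\phi(z,y)$ with respect to $\mu$.
\end{itemize}
These are formulas of {\em pure} local probability logic in the sense of \cite{aer}. (The locality metric $d_R$ belongs to that language; see the use of $R^9$ in \cite[Lemma 5.6]{aer}.) We never interchange the order of two integrals.

A set is {\em $\bigwedge$-definable} if it is cut out by countably many closed conditions on the values of such formulas, without parameters.

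\subsection{Ultraproducts}\label{ultra}
A {\em local ultraproduct} $\Om$ of a sequence $\Om_n$ is a connected component of a nonprincipal ultraproduct of the graphs. Formulas are evaluated as limits along the ultrafilter. The covering axiom and \eqref{measure} pass to $\Om$. We use two standard properties.

{\em Saturation.} Consider countably many closed conditions on formulas $\phi(x,b)$, with parameters $b$ from $\Om$. If any finitely many of them have a common solution in a fixed ball, then all of them do.

{\em Loeb measure.} There is a countably additive measure on $\Om$, again written $\mu$, such that each $\phi(\cdot,b)$ is measurable with integral $E_z\phi(z,b)$. (By saturation, formulas supported in a ball and decreasing pointwise to $0$ do so uniformly; hence $E_z$ is a Daniell integral.)

\subsection{Approximate homogeneity}\label{homog}
The sequence is {\em approximately homogeneous} if each formula $\phi(x)$ in one variable tends uniformly on $\Om_n$ to a constant $v(\phi)$. It is so {\em a.e.} if there are constants $v(\phi)$ such that, given $\phi$, $m$ and $\e>0$, for large $n$ the set where $|\phi-v(\phi)|>\e$ meets each $m$-ball of $\Om_n$ in measure less than $\e$. In either case let
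\[ \Om^*=\{x\in\Om:\ \phi(x)=v(\phi)\text{ for all formulas $\phi$ in one variable}\}. \]
Countably many $\phi$ suffice here, since the functions $u$ can be approximated by rational polynomials. Thus $\Om^*$ is $\bigwedge$-definable and its complement is null. In the first case $\Om^*=\Om$.

From now on we fix $\Om$ and $\Om^*$, and treat the two cases together. The metric $d_R$ is always computed in $\Om$.

\subsection{Isometry groups}\label{groups}
A metric space $(Y,D)$ is {\em proper} if its closed balls are compact. Its isometry group is then a Hausdorff topological group under uniform convergence on compact sets. By Arzel\`a--Ascoli, the sets $\{g: D(a,ga)\le r\}$ are compact; in particular the group is locally compact. See \cite[\S5.B]{ch}.

\begin{thm}[Gleason--Yamabe \cite{yamabe}; see {\cite[\S1.1]{tao}}]\label{gy}
Let $G$ be a locally compact Hausdorff group and $U$ a neighborhood of $1$. There are an open subgroup $H$ of $G$ and a compact normal subgroup $N$ of $H$ such that $N\subseteq U$ and $H/N$ is a Lie group.
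\end{thm}

The identity component of a Lie group is open, so we may take $H/N$ connected.

\section{A proper metric space}\label{metric}

For $x\in\Om$ define $f_x\in L^2(\mu)$ by
\[ f_x(z)=\mu\bigl(R^4(x)\cap R(z)\bigr). \]
We have $0\le f_x\le\varpi$ everywhere, $f_x\ge1/\varpi$ on $R^3(x)$, and $f_x=0$ outside $R^5(x)$. Hence $\varpi^{-3}\le\|f_x\|^2\le k^4\varpi^3$. Put
\[ h(x)=\frac{f_x}{\sqrt2\,\|f_x\|},\qquad Y=h(\Om^*). \]
Let $d$ be the norm distance in $L^2(\mu)$, and abbreviate $d(hx,hy)$ to $d(x,y)$. Then
\[ d(x,y)^2=1-\frac{\langle f_x,f_y\rangle}{\|f_x\|\,\|f_y\|}, \]
so $d\le1$ and $1-d$ is a formula. If $d_R(x,y)\le3$, then $R^3(x)\cap R^3(y)$ contains a ball of radius one, and $\langle f_x,f_y\rangle\ge\varpi^{-3}$. If $d_R(x,y)>10$, the supports are disjoint. Therefore
\begin{equation}\label{coarse}
c:=\sup\{d(x,y): d_R(x,y)\le3\}<1,\qquad\quad d(x,y)<1\ \Longrightarrow\ d_R(x,y)\le10 .
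\end{equation}

\begin{lem}\label{compact}
For each ball $B=R^m(a)$, the set $h(B\cap\Om^*)$ is compact.
\end{lem}

\begin{proof}
Let $x_n\in B\cap\Om^*$. The characteristic functions $1_{R^4(x_n)}$ are bounded in $L^2(\mu)$, so along a subsequence they converge weakly. Then $f_{x_n}(z)=\langle1_{R^4(x_n)},1_{R(z)}\rangle$ converges for every $z$, say to $f(z)$. The $f_{x_n}$ are bounded by $\varpi$ and supported in $R^{m+5}(a)$, so $f_{x_n}\to f$ in norm by dominated convergence.

Any finitely many of the conditions $\|f_x-f_{x_n}\|\le\|f-f_{x_n}\|+1/n$ hold at $x=x_j$ for large $j$. By saturation all of them hold at some $x\in B\cap\Om^*$. Then $f_x=f$ in $L^2(\mu)$, and $h(x_n)\to h(x)$.
\end{proof}

\begin{lem}\label{mass}
For $0<\e\le1$ there is $\delta(\e)>0$ such that for every $x\in\Om^*$,
\[ \mu\{z\in\Om^*: d(x,z)<\e\}\ge\delta(\e). \]
\end{lem}

\begin{proof}
The formula $E_z(1-d(x,z)/\e)^+$ is a lower bound for this measure, and it takes a constant value $\delta(\e)$ on $\Om^*$. By Lemma \ref{compact}, a set $R(a)\cap\Om^*$ is covered by finitely many sets $\{z:d(x,z)<\e\}$ with $x\in\Om^*$. One of these has positive measure, so $\delta(\e)>0$.
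\end{proof}

\subsection{Large distances}\label{chains}
A {\em chain} is a sequence $y_0,\dots,y_n$ in $Y$, with $n\ge1$, whose steps $d(y_{i-1},y_i)$ are all less than $1$. Its length is the sum of the steps. Let $D(y,y')$ be the infimum of the lengths of chains from $y$ to $y'$. Clearly $\min(D,1)=d$. We claim that for $x,y\in\Om^*$,
\begin{equation}\label{qi}
D(hx,hy)\le d_R(x,y)\le20\,\bigl(D(hx,hy)+1\bigr).
\end{equation}
For the first inequality, take a shortest $R$-path and replace each interior vertex by a neighbor in $\Om^*$. Consecutive vertices are now at $d_R$-distance at most $3$, so by \eqref{coarse} their images form a chain.

For the second, take a chain of length less than $D(hx,hy)+1/2$ with the fewest steps, say $n$. Two consecutive steps add up to at least $1$, since otherwise the point between them could be dropped. So $\lfloor n/2\rfloor<D(hx,hy)+1/2$, while $d_R(x,y)\le10n$ by \eqref{coarse}.

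Thus $D$ is a metric on $Y$, and it is proper by \eqref{qi} and Lemma \ref{compact}. In particular $Y$ is complete and separable for both $D$ and $d$.

\section{Homogeneity and definability}\label{orbit-section}

Let $G$ be the monoid of all maps $Y\to Y$ preserving $d$; for the moment they are not required to be surjective. They take chains to chains, so they do not increase $D$.

\begin{prop}\label{orbits}
Let $Z\subseteq Y^l$ be compact and nonempty. Then the set
\[ \{(x_1,\dots,x_l)\in(\Om^*)^l:\ (hx_1,\dots,hx_l)\in GZ\} \]
is $\bigwedge$-definable.
\end{prop}

\begin{proof}
Fix a dense sequence $z_{l+1},z_{l+2},\dots$ in $Y$, and append it to each $z=(z_1,\dots,z_l)\in Z$. Choose integers $m_i$ with $m_i\ge20(D(z_1,z_i)+2)$ for all $z\in Z$. For $n>l$ let
\begin{align*}
e_n(x_1,\dots,x_n)&=\min_{z\in Z}\ \max_{i,j\le n}\ |d(x_i,x_j)-d(z_i,z_j)|,\\
\theta_n(x_1,\dots,x_l)&=E_{x_{l+1}}\cdots E_{x_n}\ \Bigl(\frac1n-e_n\Bigr)^{+}\prod_{i=2}^nR^{m_i}(x_1,x_i).
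\end{align*}
Since $e_n$ is a Lipschitz function of the real numbers $d(x_i,x_j)$, each $\theta_n$ is a formula without parameters. We show that our set is cut out in $(\Om^*)^l$ by the conditions
\begin{equation}\label{test}
\theta_n\ \ge\ \frac1{2n}\,\delta\Bigl(\frac1{4n}\Bigr)^{n-l}\qquad(n>l).
\end{equation}

Suppose $hx_i=gz_i$ for $i\le l$, where $g\in G$ and $z\in Z$. For $l<i\le n$, let $x_i$ be any point of $\Om^*$ with $d(hx_i,gz_i)<1/(4n)$. Then $e_n\le1/(2n)$. Also $D(hx_1,hx_i)\le D(z_1,z_i)+1$ for all $i\le n$, so $d_R(x_1,x_i)\le m_i$ by \eqref{qi}. The integrand is therefore at least $1/(2n)$ for all these choices, and Lemma \ref{mass} gives \eqref{test}.

Conversely, suppose that all the $\theta_n$ are positive at $(x_1,\dots,x_l)\in(\Om^*)^l$. As $\Om^*$ has null complement, we can pick $x^n_{l+1},\dots,x^n_n\in\Om^*$, one after another, so that the integrand of $\theta_n$ is positive. Let $z^n\in Z$ attain the minimum in $e_n$ for this tuple. For fixed $i$ the points $x_i^n$ stay in $R^{m_i}(x_1)$. By Lemma \ref{compact}, along a diagonal subsequence we have $z^n\to z\in Z$ and $hx^n_i\to y_i\in Y$ for each $i>l$. Put $y_i=hx_i$ for $i\le l$. Since $e_n<1/n$, we get
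\[ d(y_i,y_j)=d(z_i,z_j)\qquad\text{for all } i,j. \]
The $z_i$ are dense and $Y$ is complete, so $z_i\mapsto y_i$ extends to an element of $G$. It takes $z$ to $(hx_1,\dots,hx_l)$.
\end{proof}

\begin{cor}\label{transitive}
$G$ is the isometry group of $(Y,D)$, and it acts transitively.
\end{cor}

\begin{proof}
Let $a\in Y$, and take $l=1$, $Z=\{a\}$. The formulas $\theta_n$ are constant on $\Om^*$, and \eqref{test} holds at a preimage of $a$. Hence $Ga=Y$.

Now let $g\in G$ and $b=ga$. Choose $g'\in G$ with $g'b=a$. Then $gg'$ fixes $b$, so it maps each closed $D$-ball around $b$ into itself, preserving $d$. An isometric self-embedding of a compact metric space is onto. So $gg'$ is onto, and hence so is $g$. Thus $G$ is a group, and it preserves $D$. Conversely, an isometry of $D$ preserves $d=\min(D,1)$.
\end{proof}

\section{Riemannian models}\label{models}

\begin{defn}\rm
A {\em Riemannian homogeneous space} is a connected Riemannian manifold on which a Lie group $L$ acts transitively by isometries. An {\em invariant metric} on it is an $L$-invariant distance function inducing the manifold topology; as in \cite{aer}, it need not be the Riemannian distance. Two relations are {\em commensurable} if each neighbor set of either one is covered by boundedly many neighbor sets of the other.
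\end{defn}

\begin{thm}[Hrushovski]\label{main}
Let $(\Om,R)$ be a local ultraproduct of an approximately homogeneous sequence of amenable $k$-approximate equivalence relations. One can canonically define a metric space $(X,d_X)$ and a surjection $\alpha:\Om\to X$ with the following properties, where $R_X$ denotes the relation $d_X\le1$.
\begin{enumerate}
\item Distances between distinct connected components of $X$ have a positive lower bound. The components are clopen and form a discrete space $\Xi$, on which $R_X$ induces a locally finite graph.
\item Every component is a Riemannian homogeneous space, on which $d_X$ is an invariant metric.
\item $R$ and the pullback $\alpha^*R_X$ are commensurable. In fact $R\subseteq\alpha^*R_X\subseteq R^{10}$.
\item For each $r\ge0$, the relation $d_X(\alpha x,\alpha y)\le r$ is $\bigwedge$-definable. So is its conjunction with ``$\alpha x$ and $\alpha y$ lie in the same component''.
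\end{enumerate}
If the sequence is only approximately homogeneous a.e., the same holds with $\alpha$ defined on the full measure $\bigwedge$-definable set $\Om^*$, and with neighbor sets intersected with $\Om^*$.
\end{thm}

This is slightly more than \cite{aer} asserts. The inclusions in (3) are not claimed there, and (4) is stated there for $r\le1$, with formulas that need not be pure. The remaining step of the proof concerns metric spaces alone.

\begin{lem}\label{quotient}
Let $(Y,D)$ be a proper metric space with transitive isometry group $G$, and let $\eta>0$. These data canonically determine a $G$-invariant partition $X$ of $Y$ into compact sets of diameter at most $\eta$, such that, with the Hausdorff metric $D_X$ on $X$:
\begin{itemize}
\item[(a)] $X$ is proper, and the projection $\pi:Y\to X$ is continuous, with
\begin{equation}\label{rough} |D_X(\pi y,\pi y')-D(y,y')|\le\eta. \end{equation}
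\item[(b)] The components of $X$ are Riemannian homogeneous spaces with invariant metric $D_X$. Distances between distinct components have a positive lower bound.
\item[(c)] For each $r$, only finitely many components come within distance $r$ of a given component.
\end{itemize}
\end{lem}

\begin{proof}
For $a\in Y$, the sets
\[ V_n(a)=\{g\in G:\ D(gy,y)\le1/n\text{ whenever }D(a,y)\le n\} \]
form a decreasing neighborhood base at $1\in G$. Let $N_n(a)$ be the closed subgroup generated by all subgroups of $G$ contained in $V_n(a)$. Note that
\begin{equation}\label{conj} N_n(ga)=gN_n(a)g^{-1}. \end{equation}

\claim{1} Each neighborhood $U$ of $1$ contains $N_n(a)$ for large $n$.

\smallskip
Take $H$ and $N\subseteq U$ as in Theorem \ref{gy}. The Lie group $H/N$ has a neighborhood of $1$ containing no nontrivial subgroup. Its preimage contains $V_n(a)$ for large $n$, since $H$ is open. Every subgroup contained in $V_n(a)$ then lies in $N$, so $N_n(a)\subseteq N$. This proves the claim.

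\medskip
We may therefore let $n$ be least such that the orbit $N_n(a)a$ has diameter at most $\eta$. By \eqref{conj}, $n$ does not depend on $a$. Define
\[ \pi(y)=N_n(y)\,y,\qquad X=\{\pi(y):y\in Y\}. \]
Fix $a$. By \S\ref{groups}, both $N_n(a)$ and the stabilizer $G_a$ are compact, and by \eqref{conj} the second normalizes the first. So $K=N_n(a)G_a$ is a compact subgroup containing $G_a$, and $\pi(ga)=gKa$. Two such sets $gKa$, $g'Ka$ meet only if $gK=g'K$. Hence $X$ is a $G$-invariant partition, and $K$ is the stabilizer of its element $o=\pi(a)$.

\smallskip
(a) The bound on diameters gives \eqref{rough}. The surjections $g\mapsto ga$ and $g\mapsto go$, from $G$ to $Y$ and to $X$, are continuous. Under both, closed balls have compact preimage, by \S\ref{groups} and \eqref{rough}. So $X$ is proper, and both maps are closed, hence quotient maps. Thus $X$ is homeomorphic to $G/K$, and $\pi$ is continuous.

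\smallskip
(b) Apply Theorem \ref{gy} with $U=V_n(a)$, taking $L=H/N$ connected. Since $N$ is a subgroup contained in $V_n(a)$, we have $N\subseteq N_n(a)\subseteq K$. All orbits of the open subgroup $H$ on $G/K$ are open, and so they are clopen. The orbit of $o$ is
\[ C=Ho\ \cong\ H/(H\cap K)\ \cong\ L/S,\qquad S=(H\cap K)/N. \]
It is a connected manifold, and hence is the component of $o$. As $S$ is compact, averaging over $S$ gives an $S$-invariant inner product on the tangent space at $o$. This extends to an $L$-invariant Riemannian metric on $C$. The action of $L$ also preserves $D_X$, because that of $H$ does.

The other components are $G$-translates of $C$. Being open, $C$ contains a ball around $o$ of some radius $s>0$. By transitivity, distinct components are at distance at least $s$.

\smallskip
(c) The components are open and $X$ is proper. So each ball meets finitely many components, and there are countably many in all.

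\claim{2} For each component $C'$, the function $x\mapsto D_X(x,C')$ is constant on $C$.

\smallskip
If $gx=o$, then $D_X(x,C')=D_X(o,gC')$. The function therefore takes only countably many values. It is continuous and $C$ is connected, so the claim follows.

\medskip
Thus a component within distance $r$ of $C$ meets the ball of radius $r+1$ around $o$, and there are only finitely many such components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \S\ref{chains} and Corollary \ref{transitive}, Lemma \ref{quotient} applies to $(Y,D)$. With $c$ as in \eqref{coarse}, take $\eta=(1-c)/3$, and put
\[ \alpha=\pi\circ h:\Om^*\to X,\qquad d_X=D_X/(c+\eta). \]
No choice entered the definitions of $h,D,c$ or $\pi$, so $(X,d_X,\alpha)$ is determined by $(\Om,R,\mu)$. Parts (b) and (c) of the lemma give (1) and (2).

For (3), let $x,y\in\Om^*$. By \eqref{coarse}, \eqref{rough} and $\min(D,1)=d$,
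\begin{align*}
R(x,y)&\ \Longrightarrow\ D(hx,hy)\le c\ \Longrightarrow\ d_X(\alpha x,\alpha y)\le1\\
&\ \Longrightarrow\ D(hx,hy)\le c+2\eta<1\ \Longrightarrow\ R^{10}(x,y).
\end{align*}
So each neighbor set of $\alpha^*R_X$ is covered by $k^9$ sets $R(b)$. In the other direction, for any $b\in\Om$, two points of $R(b)\cap\Om^*$ satisfy $d\le c$. Hence this set lies in a single neighbor set of $\alpha^*R_X$.

Each relation in (4) is the pullback under $h$ of a reflexive $G$-invariant relation $P\subseteq Y^2$. Fix $a\in Y$. By (a), and since components are closed, the set $P(a)$ is closed and bounded, hence compact. By transitivity $P=GZ$, where $Z=\{a\}\times P(a)$. Proposition \ref{orbits} now gives (4).
\end{proof}

\begin{rem}\rm
The metric on $X$ constructed in \cite{aer} is bounded. Ours also describes the large scale: by \eqref{qi} and \eqref{rough}, $\alpha$ is a quasi-isometry from $(\Om^*,d_R)$ onto the proper homogeneous space $(X,d_X)$.
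\end{rem}

\end{document}
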